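\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nt}{\tilde n}
\newcommand{\mt}{\tilde m}
\newcommand{\TF}{{\rm TF}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Self-Consistent HFB Equations for Trapped Bose Gases: the Thomas-Fermi Limit with Uniform Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the Thomas-Fermi limit of the gapless self-consistent HFB equations for a harmonically trapped Bose gas at finite temperature, keeping all the kinetic terms. We prove that a solution exists and that its condensate, non condensate and anomalous densities are given by closed expressions, with error bounds which hold at every point and survive the thermodynamic limit. The non condensate density is peaked at the center of the trap when $k_BT$ is below about $0.447$ times the central interaction energy, and at the edge of the condensate above this value, however large the atom number. At weak coupling, we also obtain the limiting shape of the densities across the edge.
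\end{abstract}

PACS: 05.30.Jp, 03.75.Hh, 02.30.Jr

\section{Introduction}

The equilibrium of a trapped Bose gas below the transition is commonly described by the condensate density $n_c$, the non condensate density $\nt$ and the anomalous density $\mt$. The standard tool for computing them is the Hartree-Fock-Bogoliubov (HFB) theory in one of its gapless forms \cite{GR,HZG,HU00}. It couples a non-linear equation for the condensate to infinitely many quasiparticle modes, and becomes hard to solve for large atom numbers, that is, in the Thomas-Fermi (TF) regime.

Benarous \cite{BE} approached this regime through a local form of the variational HFB equations. Dropping the Laplacians, he found simple expressions in which $\nt$ and $|\mt|$ are largest at the center of the trap. The self-consistent calculations \cite{HU00}, made with fewer atoms, put the maximum of $\nt$ at the edge of the condensate. It was suggested in \cite{BE}, and left open, that this maximum moves to the center when the atom number grows. Later numerical work in the same variational framework found a central dip in $\mt$ which disappears at weak coupling \cite{BB}.

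The work closest to ours is the semiclassical theory of Giorgini, Pitaevskii and Stringari \cite{GPS}, where the quasiparticles are treated locally as in a uniform gas. This local density approximation (LDA) yields a thermal cloud peaked near the edge, and it has been tested numerically \cite{GPS,BFBS}. It comes however without an error estimate, and its WKB justification fails for the soft modes and at the edge. On the rigorous side, the HFB functional has been analyzed for the uniform gas \cite{NRS}. The trapped gas has been treated in the Gross-Pitaevskii limit, where the thermal cloud is ideal to leading order \cite{DSY}, and in a Hartree limit, where the condensate shrinks to a point on the scale of the cloud \cite{DS}. Neither result resolves $\nt$ or $\mt$ across the condensate. The Painlev\'e boundary layer of the condensate itself is well understood \cite{DPS,GP,KS}, and its Bogoliubov modes were computed in one dimension, without self-consistency, by Diallo and Henkel \cite{DH}.

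Our purpose is to derive the TF profiles from the full non-local equations. We only assume that the condensate is large, that the center of the trap is outside the critical region, and that the temperature exceeds an arbitrary fixed fraction of the interaction energy. The leading profiles are those of the LDA. What is new, to our knowledge, is the existence of a self-consistent solution in this regime, the pointwise error bounds, the resulting criterion for the position of the peaks, and the three-dimensional edge profile, which lies beyond the LDA. The main difficulty is that soft modes could pile up near the edge and act as a second condensate. We exclude this by a maximum principle.

In section 2, we write the equations, state their TF limit and prove it. In section 3, we deduce the compression of the condensate, locate the maxima of $\nt$ and $|\mt|$, and determine the structure of the edge. The scope of the results is discussed at the end.

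\section{The Gapless HFB Equations and their Thomas-Fermi Limit}

We consider bosons of mass $m$ and coupling constant $g=4\pi\hbar^2a/m>0$, at temperature $T$ and chemical potential $\mu$. Let $\lambda_T$ be the thermal wavelength, $\nt_0=\zeta(3/2)\lambda_T^{-3}$ the critical density of the ideal gas, and $\mu_0=\mu-2g\nt_0>0$. To leading order, $\mu_0$ will be the central interaction energy $gn_c(0)$. We choose units such that $\hbar=2m=k_B=\mu_0=1$. Lengths are then measured in units of the healing length $\xi$, and $\lambda_T^{-3}=(T/4\pi)^{3/2}$. The trap is $V(x)=\sum_{i=1}^3\eps_i^2x_i^2$, with fixed ratios $\eps_i/\eps_j$ and mean frequency $\bar\omega$. The small parameters are
\begin{equation}
\eps=(\eps_1\eps_2\eps_3)^{1/3}=\frac{\hbar\bar\omega}{2\mu_0},\qquad
\gamma=gT=32\pi^2\frac{a\,\xi}{\lambda_T^2},\qquad \alpha=\gamma+\eps^{1/3}.
\end{equation}
The TF condition is $\eps\ll1$, and $\gamma\ll1$ is the Ginzburg criterion at the center. The thermodynamic limit is $\eps\to0$ at fixed $\gamma$ and $T$.

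We write $D=\phi^2=gn_c$, where $\phi>0$ has finite energy and solves
\begin{equation}
(-\Delta+U+\phi^2)\phi=0,\qquad U=V-\mu+g(2\nt+\theta\mt).
\label{gp}
\end{equation}
Here $0\le\theta\le1$ is a parameter. Let $\chi=\phi/\|\phi\|$ and $Q=1-|\chi\rangle\langle\chi|$, where $\|\cdot\|$ is the $L^2$ norm, and put
\begin{equation}
L_\pm=-\Delta+W_\pm,\quad W_-=U+D,\quad W_+=U+3D,\quad K_\pm=QL_\pm Q .
\end{equation}
Since $\phi$ is the ground state of $L_-$, the operators $K_\pm$ are strictly positive on the range of $Q$. Functions of $K_\pm$ are always taken on this range and extended by zero. The Bogoliubov amplitudes are chosen orthogonal to the condensate \cite{CD}. The combinations $f_j^\pm=u_j\pm v_j$ obey $K_\pm f_j^\pm=E_jf_j^\mp$ and $\langle f_j^+,f_k^-\rangle=\delta_{jk}$. With $N(E)=(e^{E/T}-1)^{-1}$, the densities are given by
\begin{equation}
(\nt\pm\mt)(x)=\Big[\sum_j\big(N(E_j)+\tfrac12\big)|f_j^\pm\rangle\langle f_j^\pm|-\tfrac12Q\Big]_\reg(x).
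\label{dens}
\end{equation}
The subscript means that one evaluates the kernel at $(x+s/2,x-s/2)$, removes the term proportional to $1/|s|$ and lets $s\to0$. This does not affect $\nt$, and it is the usual pseudopotential renormalization of $\mt$ \cite{OP}.

For $\theta=0$, Eqs.(\ref{gp})--(\ref{dens}) are the HFB-Popov equations \cite{GR,HZG,HU00}. For $\theta=1$, the anomalous density acts back on the condensate, and (\ref{gp}) is the static condensate equation of \cite{BE}. The variational HFB theory has in addition a term $-2g\mt$ in $W_-$. That term violates the Hugenholtz-Pines theorem and is not included here.

Let us now introduce the limiting profiles. With $[t]_+=\max(t,0)$, we set
\begin{equation}
U_0=V-1,\qquad D_0=[-U_0]_+,\qquad w_-=[U_0]_+,\qquad w_+=w_-+2D_0 .
\end{equation}
We call $\nt_\TF(x)$ and $\mt_\TF(x)$ the densities of the uniform gas in which $W_\pm$ are the constants $w_\pm(x)$. Outside the condensate ($U_0\ge0$), they are
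\begin{equation}
\lambda_T^3\,\nt_\TF={\rm Li}_{3/2}(e^{-U_0/T}),\qquad \mt_\TF=0 .
\label{out}
\end{equation}
Inside, with $E=p\sqrt{p^2+2D_0}$,
\begin{align*}
\nt_\TF&=\int\!\frac{d^3p}{(2\pi)^3}\Big[\frac{p^2+D_0}{E}\big(N(E)+\tfrac12\big)-\frac12\Big],\\
\mt_\TF&=-D_0\int\!\frac{d^3p}{(2\pi)^3}\Big[\frac{N(E)+\frac12}{E}-\frac1{2p^2}\Big].
\end{align*}
Taking $E$ as the variable, so that $p=\sqrt2\,{\rm Im}\sqrt{D_0+iE}$, one gets
\[
\nt_\TF=\frac{D_0^{3/2}}{6\sqrt2\,\pi^2}+\frac1{4\pi^2}\int_0^\infty p\,N(E)\,dE,\qquad
\mt_\TF=2D_0\frac{\partial\nt_\TF}{\partial D_0}.
\]
Hermite's formula for the Hurwitz zeta function,
\[
\zeta(-\tfrac12,s)=\frac{\sqrt s}2-\frac23s^{3/2}-2\int_0^\infty\frac{{\rm Im}\sqrt{s+iy}}{e^{2\pi y}-1}\,dy,
\]
turns these into closed expressions. With $s=D_0/2\pi T$,
\begin{equation}
\lambda_T^3\,\nt_\TF=2\pi Z(s),\quad \lambda_T^3\,\mt_\TF=4\pi sZ'(s),\quad
Z(s)=-\sqrt s-2\zeta(-\tfrac12,1+s).
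\label{in}
\end{equation}
The corresponding approximation to $U$ is
\begin{equation}
U_1=U_0+g\,[\,2(\nt_\TF-\nt_0)+\theta\mt_\TF\,].
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Fix $T_0>0$. There are positive constants $\alpha_0$, $\delta_0$ and $C$, depending only on $T_0$ and on the anisotropy of the trap, with the following property. If $T\ge T_0$ and $\alpha\le\alpha_0$, Eqs.(\ref{gp})--(\ref{dens}) have a solution with $\sup|U-U_1|\le\delta_0$. Every such solution satisfies, for all $x\in\mathbb R^3$,}
\begin{equation}
|\nt-\nt_\TF|+|\mt-\mt_\TF|\le CT\alpha,\qquad \big|\,gn_c-[-U_1]_+\big|\le C\alpha^2 .
\label{main}
\end{equation}

The profiles (\ref{in}) vary by an amount of order $T$ across the condensate. Hence $\alpha$ is the relative error on their shape, even at high temperature, where $\nt$ is dominated by the constant $\nt_0\sim T^{3/2}$.

The rest of this section is the proof. The letters $c$ and $C$ denote positive constants with the same dependence as above. The functions (\ref{out}) and (\ref{in}) are Lipschitz in $\sqrt{|U_0|/T}$ on each side of the edge, and they are bounded and continuous. Therefore
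\begin{equation}
\begin{split}
|U_1-U_0|&\le C\gamma\min(|U_0|,T)^{1/2},\\
|U_1(x)-U_1(y)|&\le2|V(x)-V(y)|+C\gamma^2 .
\end{split}
\label{U1}
\end{equation}
In the first four steps we do not impose self-consistency. We take any potential
\begin{equation}
U=U_1+q,\qquad \|q\|_\infty\le\delta,\qquad \alpha^2\le\delta\le\delta_0,
\label{class}
\end{equation}
with $\delta_0$ small and $q$ merely measurable, and we estimate the densities which it produces. We put $\ell=\delta^{-1/2}$ and $\Omega_t=\{V\le t\}$. Note that $\gamma\le\delta^{1/2}$ and $\eps\ell\le\delta$.

\medskip\noindent{\it Step 1: the condensate.}
The operator $-\Delta+U$ has negative spectrum and the Gross-Pitaevskii energy is strictly convex in $\phi^2$. Thus the first equation in (\ref{gp}) has a unique positive solution of finite energy. For a ball $B$ of center $x$ and radius $r$,
\begin{equation}
-\sup_BU-\frac{\pi^2}{r^2}\le D(x)\le[-\inf_BU]_++\frac{12}{r^2}.
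\label{barrier}
\end{equation}
Indeed, if the left hand side is positive, its square root times the first Dirichlet eigenfunction of $B$ (equal to 1 at $x$) is a subsolution. It lies below $\phi$ by the comparison argument of \cite{BO}. For the upper bound, $\Delta D\ge2(U+D)D$ shows that $v=D-[-\inf_BU]_+$ obeys $\Delta v\ge2v^2$ wherever it is positive. Hence $v$ lies below the Keller-Osserman supersolution $12r^2(r^2-|y-x|^2)^{-2}$ \cite{KO}.

We take $r=\ell$. If $V(x)\le3$, then $U$ varies by at most $C\delta$ on $B$, by (\ref{U1}). Otherwise $U>0$ on $B$. In both cases
\begin{equation}
|D-[-U_1]_+|\le C\delta .
\label{D}
\end{equation}
Together with (\ref{U1}), this gives
\begin{equation}
|D-D_0|\le C(\delta+\gamma D_0^{1/2}),\qquad |W_\pm-w_\pm|\le C\big(\delta+\gamma\min(w_\pm,T)^{1/2}\big).
\label{W}
\end{equation}
We shall also use
\begin{equation}
\|\chi\|_\infty\le C\eps^{3/2},\qquad \phi\le C\delta^{1/2}e^{-c\sqrt{U_0}}\ \ (U_0\ge0),\qquad |\Delta D|\le C\delta .
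\label{tail}
\end{equation}
The first bound follows from $\|\phi\|^2\ge c\eps^{-3}$. The second one follows from (\ref{W}) if $U_0(x)\le1$. If $U_0(x)\ge1$, one has $\phi\le C\delta^{1/2}$ and $\Delta\phi\ge\frac12U_0(x)\phi$ on the unit ball around $x$, and one compares $\phi$ with the radial solution. These bounds imply $|W_-|\phi\le C\delta^{1/2}$ and $|W_-|D\le C\delta$ everywhere. Since $\phi$ varies by at most $C\delta^{1/2}$ on unit balls, the interior gradient estimate gives $|\nabla\phi|\le C\delta^{1/2}$. The third bound then follows from $\Delta D=2|\nabla\phi|^2+2W_-D$.

\medskip\noindent{\it Step 2: the non-zero Matsubara frequencies.}
Let $\omega_n=2\pi nT$, $h=L_-+D\ge0$, $\sigma_3={\rm diag}(1,-1)$ and
\[
M=\begin{pmatrix}L_+&-\omega\\ \omega&L_-\end{pmatrix}=h+\omega J+D\sigma_3,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For a real pair $\psi=(\psi_+,\psi_-)$, one has
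\[
\langle\psi,M\psi\rangle\ge2\langle\psi_+,D\psi_+\rangle,\qquad
\langle J\psi,M\psi\rangle=\omega\|\psi\|^2-2\langle\psi_-,D\psi_+\rangle .
\]
The Schwarz inequality gives $|\omega|\|\psi\|\le2(1+\|D\|_\infty/|\omega|)\|M\psi\|$, and the same holds for the adjoint. Thus $G=M^{-1}$ exists for $\omega=\omega_n\ne0$, and $\|G\|\le C/|\omega|$.

We insert $N(E)+\frac12=T\sum_nE/(E^2+\omega_n^2)$ in (\ref{dens}). The $n$-th term is $T(K_\pm+\omega_n^2K_\mp^{-1})^{-1}$, that is, $T$ times a diagonal entry of $(QMQ)^{-1}$. Since $M(0,\chi)=(-\omega\chi,0)$, one has $(QMQ)^{-1}=QGQ$ for $\omega\neq0$. We then write $G=R-RD\sigma_3G$ with $R=(h+\omega J)^{-1}$, whose diagonal entries are $h/(h^2+\omega^2)$. The operator in (\ref{dens}) becomes
\begin{equation}
TK_\pm^{-1}+b(h)-T\sum_{n\ne0}(RD\sigma_3G)_{\pm\pm}+\Pi_\pm,
\label{split}
\end{equation}
where $b(E)=N(E)-T/E$ and $\Pi_\pm=\frac12|\chi\rangle\langle\chi|+T\sum_{n\ne0}(QG_{\pm\pm}Q-G_{\pm\pm})$.

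We fix $x$, and mark with a superscript $0$ the operators of the uniform gas with potentials $w_\pm(x)$. For that gas, (\ref{split}) holds without $\Pi_\pm$, and its first term has the regular part $-T\sqrt{w_\pm}/4\pi$. We represent $b(h)$ by Cauchy's formula along the rays $z=-T+te^{\pm i\pi/4}$, $t\ge0$, on which $|b(z)|\le CT/|z|$.

Let $X$ be any of $G$, $R$ and $(h-z)^{-1}$, and let $\nu\ge cT$ stand for $|\omega_n|$ or $|z|$. Then $\|X\|\le C/\nu$. The kernel of $X^0$ is $e^{-r\sqrt{\cal W}}/4\pi r$, where ${\cal W}$ is the constant matrix or number $(X^0)^{-1}+\Delta$. It is bounded by $Ce^{-ckr}/r$, with $k^2=\nu+|U_0(x)|$. This is evident when ${\cal W}$ is normal. In the remaining case ($X=G$, $U_0<0$), the matrix ${\cal W}/\nu$ ranges over a compact set of matrices with determinant 1 and spectrum in the closed right half-plane, which gives the same bound.

Since $k^2\ge c(1+V(x))$, one has $|V(y)-V(x)|\le C\eps(1+k|y-x|)^2$. By (\ref{W}), the multiplication operator $Y=X^{-1}-(X^0)^{-1}$ therefore satisfies
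\[
|Y(y)|\le C\eta\,(1+k|y-x|)^2,\qquad \eta=\delta+\gamma\sqrt T\le C\nu .
\]
Hence $\|X^0(\cdot,x)\|\le C\nu^{-1/4}$ and $\|YX^0(\cdot,x)\|\le C\eta\nu^{-1/4}$. The identity $X-X^0=-XYX^0$ yields successively
\begin{equation}
\begin{gathered}
\|(X-X^0)(\cdot,x)\|\le C\eta\nu^{-5/4},\qquad \|X(\cdot,x)\|\le C\nu^{-1/4},\\
|(X-X^0)(x,x)|\le C\eta\nu^{-1/2},
\end{gathered}
\label{col}
\end{equation}
the first two bounds being valid for the rows as well.

The last bound, integrated along the rays, shows that the regular parts of $b(h)$ and $b(h^0)$ differ by $O(\eta\sqrt T)$. Next, $M(0,\chi)=(-\omega\chi,0)$ and $M(\chi,0)=(2D\chi,\omega\chi)$ imply $G_{++}\chi=0$ and $G_{--}\chi=-2G_{-+}D\chi/\omega$. By (\ref{col}), the $n$-th kernel in $\Pi_\pm$ is $O(\eps^{3/2}\nu^{-5/4})$, and the kernel of $\Pi_\pm$ is $O(\eps^{3/2})$.

There remains the sum of the integrals $\int R(x,y)D(y)\sigma_3G(y,x)\,dy$. Replacing $R$ and $G$ by $R^0$ and $G^0$ costs $C\eta\nu^{-3/2}$. The product of the two kernels is then radial around $x$. The mean of $D$ on a sphere of radius $r$ differs from $D(x)$ by at most $r^2\|\Delta D\|_\infty/6$, so that replacing $D(y)$ by $D(x)$ costs $C\delta\nu^{-3/2}$. Both errors are summable over $n$.

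The limit $s\to0$ may be taken term by term in these errors. For the first one, (\ref{col}) also holds at the points $x\pm s/2$, with constants independent of $n$. In the second one, $G^0$ can be replaced by $R^0$ up to $O(\nu^{-3/2})$. The diagonal entries of $R^0(x+\frac s2,y)\sigma_3R^0(y,x-\frac s2)$ are even in $y-x$, so the linear part of $D(y)-D(x)$ drops out. The remainder is $O(|y-x|^{3/2})$ and contributes $O(\nu^{-5/4})$, uniformly in $s$.

We are left with $D(x)$ times the regular part of $T\sum_{n\neq0}(R^0\sigma_3G^0)_{\pm\pm}$, whereas the uniform gas has $D_0(x)$ times the same number. Up to $O(1)$ we may again replace $G^0$ by $R^0$. The sum then has the symbol $\pm(\frac12+b(p^2+|U_0|))/(p^2+|U_0|)$, whose regular part is $O(\sqrt T+\sqrt{|U_0|})$. By (\ref{W}) and (\ref{tail}), its product with $D-D_0$ is $O(\eta\sqrt T)$. Altogether,
\begin{equation}
\nt\pm\mt=\nt_\TF\pm\mt_\TF+T\Big([K_\pm^{-1}]_\reg+\frac{\sqrt{w_\pm}}{4\pi}\Big)+O(\delta\sqrt T+\gamma T).
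\label{dyn}
\end{equation}

\medskip\noindent{\it Step 3: the zero frequency.}
We omit the index $\pm$. By (\ref{W}), there is a fixed multiple $\delta'\ge\delta$ of $\delta$ such that $W+\delta'\ge\delta$. The kernel of $X=(L+\delta')^{-1}$ then lies between 0 and $e^{-r/\ell}/4\pi r$. Put $k^2=w(x)+\delta$. From (\ref{W}), $\eps\le\delta^{3/2}$ and $\sqrt{V(x)}\le1+k$, we get
\[
|W(y)+\delta'-k^2|\le C\delta^{1/2}k\,(1+k|y-x|)^2 .
\]
The resolvent identity between $X$ and $(-\Delta+k^2)^{-1}$ now gives
\[
\Big|X_\reg(x)+\frac k{4\pi}\Big|\le C\delta^{1/2}k\int_0^\infty e^{-kr}(1+kr)^2dr\le C\delta^{1/2}.
\]
The projection is accounted for by
\begin{equation}
(K+\delta')^{-1}=X-\frac{|X\chi\rangle\langle X\chi|}{\langle\chi,X\chi\rangle}.
\label{rank}
\end{equation}
Here $\langle\chi,X\chi\rangle\ge\langle\chi,(L+\delta')\chi\rangle^{-1}\ge c$, $\|X\chi\|_\infty\le C\eps^{3/2}/\delta$ and $\|X\chi\|^2\le\langle\chi,X\chi\rangle/\delta$. The last kernel in (\ref{rank}) is thus $O(\delta^{5/2})$, and
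\begin{equation}
(K+\delta')^{-2}(x,x)=\|(K+\delta')^{-1}(\cdot,x)\|^2\le C\delta^{-1/2}.
\label{sq}
\end{equation}

Let $\lambda_j$ and $\psi_j$ be the eigenvalues and the real normalized eigenfunctions of $K_\pm$. The contribution of the soft modes is
\begin{equation}
\cE_\pm(x)=\sum_{\lambda_j\le\delta}\frac{\psi_j(x)^2}{\lambda_j}.
\end{equation}
The function $\lambda^{-1}{\bf 1}_{\lambda>\delta}-(\lambda+\delta')^{-1}$ is bounded in modulus by $C\delta(\lambda+\delta')^{-2}$. Hence $[K_\pm^{-1}]_\reg=-\sqrt{w_\pm}/4\pi+\cE_\pm+O(\delta^{1/2})$, and (\ref{dyn}) becomes
\begin{equation}
\nt\pm\mt=\nt_\TF\pm\mt_\TF+T\cE_\pm+O(T\delta^{1/2}).
\label{key}
\end{equation}
Self-consistency is the equation $q=\cF(q)$, where
\begin{equation}
\cF(q)\equiv g\,[\,2(\nt-\nt_\TF)+\theta(\mt-\mt_\TF)\,]=\gamma\cE+O(\gamma\delta^{1/2})
\label{F}
\end{equation}
and $\cE=(1+\frac\theta2)\cE_++(1-\frac\theta2)\cE_-\ge0$. Being a finite sum, $\cE$ is continuous and vanishes at infinity. We call $S$ its maximum and $x_0$ a point where it is reached.

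\medskip\noindent{\it Step 4: two bounds on the soft modes.}
The first bound applies where the potential is repulsive. For $\psi\perp\chi$, one has $L_\pm\psi=K_\pm\psi+\langle\chi,L_\pm\psi\rangle\chi$. The Schwarz inequality for the form $L_\pm$ gives
\begin{equation}
|\langle\chi,L_\pm\psi\rangle|\le C\langle\psi,K_\pm\psi\rangle^{1/2}.
\label{lag}
\end{equation}
Moreover $\sum_{\lambda_j\le\delta}\psi_j(x)^2\le C\delta^{3/2}$ by (\ref{sq}). We use $\Delta\psi_j^2\ge2\psi_j\Delta\psi_j$, and (\ref{lag}) for $\psi=\sum_{\lambda_j\le\delta}\psi_j(x)\psi_j/\lambda_j$. Since $W_+\ge W_-$, we obtain
\[
\Delta\cE\ge2W_-\cE-C\delta^{3/2}-C\eps^{3/2}\cE^{1/2}.
\]
If $q$ is continuous, so is $\Delta\cE$, and $\Delta\cE(x_0)\le0$. In that case,
\begin{equation}
U(x_0)\ge\delta/4\quad\Longrightarrow\quad S\le C\delta^{1/2}.
\label{maxp}
\end{equation}

The second bound applies where the condensate is present. Suppose that $D\ge\delta/8$ on $\Omega_t$ for some $t\in[\frac12,1]$. Fix $\rho\ge1$, put $t'=t+\rho\eps\ell$, and assume $\rho\delta$ small. We claim that for any bounded $\psi\perp\chi$ with $\langle\psi,L_-\psi\rangle\le1$, there is a number $\bar f$ such that
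\begin{equation}
\|\psi-\bar f\phi\|_{L^6(\Omega_{t'})}\le C_\rho,\qquad |\bar f|\le C\delta^{1/2}(1+\|\psi\|_\infty),
\label{sob}
\end{equation}
and that
\begin{equation}
\cE\le C_\rho(\delta^{1/2}+\delta S)\quad\hbox{on }\Omega_{t'} .
\label{good}
\end{equation}

Since $|\nabla V|$ is of order $\eps$ on $\Omega_2\setminus\Omega_{1/2}$, the shell $\Omega_{t'}\setminus\Omega_t$ has a thickness of order $\rho\ell$. Within a distance $\ell$ of it, $|W_-|\le C_\rho\ell^{-2}$. Harnack's inequality (\cite{GT}, Theorem 8.20) thus gives $D\ge c_\rho\delta$ on $\Omega_{t'}$. By (\ref{W}), $D$ is then comparable on $\Omega_{t'}$ with the weight $\varpi=\min(D_0,\frac12)+\delta$.

Write $\psi=\phi f$, so that $\int D|\nabla f|^2=\langle\psi,L_-\psi\rangle\le1$, and let $\bar f$ be the mean of $f$ on $\Omega_{1/2}$. Each non-empty set $\{\varpi>\tau\}\cap\Omega_{t'}$ is an ellipsoid lying between $\Omega_{1/2}$ and $\Omega_2$. On it, the Sobolev-Poincar\'e inequality $\|f-\bar f\|_{L^6}\le C\|\nabla f\|_{L^2}$ holds with a constant independent of $\eps$, by scale invariance. Minkowski's inequality gives, all the sets being restricted to $\Omega_{t'}$,
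\[
\|\varpi(f-\bar f)^2\|_{L^3}\le\int_0^\infty\|f-\bar f\|^2_{L^6(\varpi>\tau)}\,d\tau\le C\int\varpi|\nabla f|^2\le C_\rho .
\]
This is the first part of (\ref{sob}). The same argument works on $\Omega'=\Omega_{1-\sqrt\delta}$, where (\ref{W}) alone makes $D$ and $\varpi$ comparable. The orthogonality of $\psi$ and $\phi$ reads
\[
\bar f\int_{\Omega'}D=-\int_{\Omega'}\phi\,(\psi-\bar f\phi)-\int_{\mathbb R^3\setminus\Omega'}\phi\,\psi .
\]
The integral on the left exceeds $c\eps^{-3}$. Those on the right are bounded by $C\eps^{-5/2}$, by H\"older's inequality, and by $C\delta^{1/2}\eps^{-3}\|\psi\|_\infty$, by (\ref{W}) and (\ref{tail}). This completes (\ref{sob}).

To get (\ref{good}), take $x\in\Omega_{t'}$ with $\cE_\pm(x)>0$ and $\psi=\cE_\pm(x)^{-1/2}\sum_{\lambda_j\le\delta}\psi_j(x)\psi_j/\lambda_j$. Then $\psi(x)^2=\cE_\pm(x)$, $\langle\psi,K_\pm\psi\rangle=1$, $\|K_\pm\psi\|^2\le\delta$ and $\|\psi\|_\infty^2\le2S$. On the ball $B$ of center $x$ and radius $\ell$, (\ref{lag}) gives $\|L_\pm\psi\|_{L^2(B)}\le C\delta^{1/2}$. The local elliptic estimate (\cite{GT}, Theorem 8.17) reads
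\[
|\psi(x)|\le C_\rho\big(\ell^{-1/2}\|\psi\|_{L^6(B)}+\ell^{1/2}\|L_\pm\psi\|_{L^2(B)}\big).
\]
We apply (\ref{sob}) with $\rho$ enlarged so as to cover $B$. The right hand side is then at most $C_\rho(\delta^{1/4}+|\bar f|)$, and (\ref{good}) follows.

\medskip\noindent{\it Step 5: self-consistency.}
Let $[t]_\delta$ denote the point of $[-\delta,\delta]$ closest to $t$. We show that for a large constant $A$, for $\delta_0$ small and for $A^2\alpha^2\le\delta\le\delta_0$, the following holds. If $q$ is continuous and $0<\sigma\le1$, then
\begin{equation}
q=[\sigma\cF(q)]_\delta\ \hbox{ and }\ \max_{\Omega_2}|\sigma\cF(q)|\le\delta
\quad\Longrightarrow\quad\|\sigma\cF(q)\|_\infty\le0.9\,\delta .
\label{gap}
\end{equation}
We write $o(\delta)$ for any quantity bounded by $C(A^{-1}+\delta_0)\delta$. Thus $\gamma\delta^{1/2}$ and $\eps\ell$ are $o(\delta)$, and $\sigma\cF=\sigma\gamma\cE+o(\delta)$. Note first that $\sigma\gamma S\le2\delta$. This follows from the hypothesis if $x_0\in\Omega_2$, and from (\ref{maxp}) otherwise.

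Next, the condensate reaches the surface $V=1-\delta/2$. Let $t$ be the largest number in $[\frac12,1-\frac\delta2]$ such that $D\ge\delta/8$ on $\Omega_t$. By (\ref{good}) with a fixed $\rho$, we have $\sigma\gamma\cE\le C(\gamma\delta^{1/2}+\delta^2)=o(\delta)$ within a distance $10\ell$ of $\Omega_t$. There $q=o(\delta)$, and so $U\le-\delta/2+o(\delta)$ by (\ref{U1}). The lower bound (\ref{barrier}) with $r=10\ell$ gives
\[
D\ge\Big(\frac12-\frac{\pi^2}{100}\Big)\delta-o(\delta)>\frac\delta4\quad\hbox{on }\Omega_t .
\]
By continuity of $D$, this forces $t=1-\delta/2$. In particular, $\sigma\gamma\cE=o(\delta)$ on $\Omega_{1-\delta/2}$.

Suppose now that $\sigma\gamma S\ge0.8\,\delta$. Then $x_0$ lies outside $\Omega_{1-\delta/2}$, so that $U_1(x_0)\ge-\delta/2-o(\delta)$, while $q(x_0)\ge0.8\,\delta-o(\delta)$. The soft modes thus create for themselves a potential $U(x_0)\ge\delta/4$. By (\ref{maxp}), $\gamma S=o(\delta)$, which is a contradiction. This proves (\ref{gap}).

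To construct a solution we need the continuity of $\cF$, at fixed $\eps$, $g$ and $T$. Let $q_i\to q$ in the weak-$*$ topology of the ball $\|q\|_\infty\le\delta$, and let $x_i\to x$. By step 1, elliptic regularity and uniqueness, $\phi_i\to\phi$ uniformly and in $L^2$. Since $-\Delta+V$ has a compact resolvent, all the resolvents $X_i$ of steps 2 and 3 converge in norm to compact operators. The identity $X-X^0=-XYX^0$ then shows that the rows and columns of $X_i$ at $x_i$ converge in $L^2$, and that the regular parts converge. By (\ref{rank}), the same is true of $(K_i+\delta')^{-1}$. As $K$ is strictly positive, $K_i^{-1}$ converges in norm. Its regular part converges because
\[
K^{-1}=(K+\delta')^{-1}+(K+\delta')^{-1}(\delta'+\delta'^2K^{-1})(K+\delta')^{-1}.
\]
The sums and the contour integral of step 2 are dominated by the bounds given there. Hence $\cF(q_i)(x_i)\to\cF(q)(x)$. In other words, $\cF(q)$ is a continuous function and $\cF(q_i)\to\cF(q)$ locally uniformly.

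We now take $\delta=\delta_*\equiv A^2\alpha^2$ and consider the map
\[
q\mapsto[\sigma(q)\cF(q)]_\delta,\qquad \sigma(q)=\delta\big/\max\big(\delta,\max_{\Omega_2}|\cF(q)|\big).
\]
It is weak-$*$ continuous on the ball, which is convex, compact and metrizable. By the Schauder-Tychonoff theorem it has a fixed point. If $\sigma$ were smaller than 1 there, $|\sigma\cF|$ would reach $\delta$, against (\ref{gap}). So $\sigma=1$, the truncation is inactive, and $q=\cF(q)$.

Conversely, let $q=\cF(q)$ with $\|q\|_\infty\le\delta_0$. If $\|q\|_\infty>\delta_*$, then (\ref{gap}) with $\delta=\|q\|_\infty$ and $\sigma=1$ is contradictory. Hence all our estimates hold with $\delta=\delta_*$, and (\ref{D}) is the second bound in (\ref{main}). By (\ref{key}), the first one will follow from
\begin{equation}
S\le C\alpha .
\label{S}
\end{equation}
If $\gamma\ge\eps^{1/3}$, this is a consequence of $\gamma S\le2\delta_*$. If $\gamma<\eps^{1/3}$, then $\eps\ell\ge\delta/8A^3$. With $t=1-\delta/2$ and $\rho=20A^3$, we have $t'\ge1+2\delta$. For $x_0\in\Omega_{t'}$, (\ref{good}) gives (\ref{S}) when $\alpha_0$ is small. For $x_0\notin\Omega_{t'}$, we have $U(x_0)\ge\delta/4$ and (\ref{maxp}) applies. The theorem is proved.

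\section{Results and Discussions}

Throughout this section, the densities are those of any solution covered by the theorem. For $s<1$, the function $Z$ has the convergent expansion
\begin{equation}
\begin{split}
Z(s)-Z(0)&=-\sqrt s-2\sum_{k\ge1}\binom{1/2}{k}\zeta(k-\tfrac12)s^k\\
&=-\sqrt s+1.4604\,s+0.6531\,s^2-0.1677\,s^3+0.0880\,s^4-\dots
\end{split}
\label{ser}
\end{equation}
All the thresholds quoted below are obtained from this series.

We begin with the condensate, in a spherical trap of oscillator length $a_0$. Let $R_c=1/\eps$ be the radius at which $U_0=0$. Inside, (\ref{ser}) gives $-U_1=D_0+(2+\theta)\gamma\sqrt{2D_0}/8\pi+O(\gamma D_0/\sqrt T)$. We integrate (\ref{main}) to get the number $N_c$ of condensed atoms, using (\ref{tail}) outside. The result is
\begin{equation}
\frac{R_c}{a_0}=\Big(15N_c\frac a{a_0}\Big)^{1/5}
\Big[1-\frac{3\sqrt2\,(2+\theta)}{256}\,\gamma+O\Big(\frac\gamma{\sqrt T}+\alpha^2\Big)\Big].
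\end{equation}
The first factor is the radius found in \cite{BE}, which decreases with $T$ only because $N_c$ does. The bracket describes, for large $T$ and $\gamma\gg\eps^{2/3}$, a further compression by the thermal cloud at a given $N_c$. An effect of this sign was observed in \cite{GE}.

We turn to the maximum of the non condensate density. Since
\[
Z''(s)=\tfrac14s^{-3/2}+\tfrac12\zeta(\tfrac32,1+s)>0,
\]
$Z$ is strictly convex. It first decreases, and then grows without bound. It therefore comes back to the value $Z(0)$ at a single point, $s_*\simeq0.356$. The edge corresponds to $s=0$ and the center to $s=1/2\pi T$. Restoring the units, this defines the temperature
\begin{equation}
k_BT_*=\frac{\mu_0}{2\pi s_*}\simeq0.447\,\mu_0 .
\end{equation}

Suppose first that $T_0\le T\le T_1<T_*$. By convexity, and because (\ref{out}) decreases outwards, $\nt_\TF(x)\le\nt_\TF(0)-c\min(V,1)$. Suppose next that $T\ge T_1>T_*$. The ratio $(Z(s)-Z(0))/\sqrt s$ is negative on $(0,s_*)$ and tends to $-1$ at the origin, while ${\rm Li}_{3/2}(e^{-y})=\zeta(3/2)-2\sqrt{\pi y}+O(y)$. Thus $\nt_\TF\le\nt_0-cT\min(|U_0|,1)^{1/2}$. Comparing with (\ref{main}), we conclude that {\it every absolute maximum of $\nt$ satisfies}
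\begin{equation}
V\le C\alpha\quad(T_0\le T\le T_1<T_*),\qquad\quad |V-1|\le C\alpha^2\quad(T\ge T_1>T_*),
\label{peak}
\end{equation}
where the constants now depend also on $T_1$.

For the equations considered here, this settles the question raised in \cite{BE}. Above $T_*$, the peak stays at the edge for arbitrarily large atom numbers. A central peak does occur, but only below $T_*$. There, the profile $\nt_\TF$ contains $O(\eps^{-3})$ atoms against $8\pi/15g\eps^3$ in the condensate, a ratio of order $\sqrt{n_c(0)a^3}$. As an indication, take the parameters of \cite{BE}: $N=10^5$, $a/a_0=5\times10^{-4}$ and $N_c/N\le0.6$. The usual TF and ideal gas estimates give $\mu_0\lesssim6\hbar\bar\omega$ and $k_BT\gtrsim30\hbar\bar\omega$, which is more than ten times the threshold. Let us add that $Z'$ vanishes at $s\simeq0.0994$. For $T>1.60$, $\nt_\TF$ therefore increases all the way from the center to the edge, and $\mt_\TF$ is negative throughout the condensate.

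The anomalous density behaves differently. The function $sZ'(s)$ is strictly convex too, since
\[
(sZ')''=\tfrac18s^{-3/2}+\sum_{n\ge1}(n+s)^{-3/2}\Big(1-\frac{3s}{4(n+s)}\Big)>0 .
\]
It starts from zero, has a negative minimum at $s_1\simeq0.0267$, and takes the opposite value at $s_2\simeq0.140$. Hence $|\mt_\TF|$ is largest on the inner shell $V=1-2\pi s_1T$ when $s_1<1/2\pi T<s_2$, that is, for
\begin{equation}
1.14\,\mu_0\lesssim k_BT\lesssim5.95\,\mu_0 .
\end{equation}
Below and above this window, it is largest at the center. By (\ref{main}), the value of $V$ at a maximum of $|\mt|$ tends to the corresponding value when $\alpha\to0$ at fixed $T\ne1/2\pi s_2$. The central maximum found in \cite{BE} is thus recovered at high temperature. The disappearance of the dip when $\mu_0/k_BT$ decreases agrees with the trend reported in \cite{BB}.

Finally, we examine the edge, where $\nt_\TF$ has a cusp. We do so in the weak coupling limit $\eps\to0$, $\gamma/\eps^{1/3}\to0$, with any $T\ge T_0$. Let $x_e$ be a point with $V(x_e)=1$ and let $d=|\nabla V(x_e)|^{-1/3}$. We write $x=x_e+d\,y$, and call $z$ the component of $y$ along the outer normal. Let $P(z)$ be the Hastings-McLeod solution \cite{HM}, namely the positive solution of $P''=zP+P^3$ with $P^2-[-z]_+\to0$ at both infinities. We introduce the operators
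\[
l_-=-\partial_z^2+z+P^2,\qquad l_+=-\partial_z^2+z+3P^2
\]
and the two parameter-free functions
\begin{equation}
\Gamma_\pm(z)=\int_0^\infty\frac{p\,dp}{2\pi}\Big[(l_\pm+p^2)^{-1}(z,z)-\frac1{2p}\Big].
\label{Gam}
\end{equation}
{\it These functions are finite, and uniformly for bounded $y$,}
\begin{equation}
gn_c=\frac{P(z)^2+o(1)}{d^2},\qquad \nt\pm\mt=\nt_0+\frac Td\,\big[\Gamma_\pm(z)+o(1)\big].
\label{edge}
\end{equation}

To prove this, it suffices to identify the limits along subsequences. We use section 2 with $\delta=\delta_*$, so that $d$ is of order $\ell$. By (\ref{F}) and (\ref{S}), $|q|\le C\gamma\alpha$. With (\ref{U1}), this gives $d^2U\to z$ locally uniformly. By (\ref{W}) and elliptic regularity, $d\,\phi$ converges locally uniformly, along a subsequence, to a positive solution $\tilde P$ of $\Delta\tilde P=z\tilde P+\tilde P^3$ with $|\tilde P^2-[-z]_+|\le C$. The difference $\tilde P-P$ is bounded and is annihilated by $-\Delta+z+\tilde P^2+\tilde PP+P^2$. As $-\Delta+z+\tilde P^2\ge0$, this operator exceeds $\tau([z]_+-C)+P^2$ for all $\tau\in[0,1]$, and hence a positive constant if $\tau$ is small. Testing the equation against $e^{-\kappa|y|}(\tilde P-P)$ with $\kappa$ small gives $\tilde P=P$.

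Near the edge, (\ref{out}) and (\ref{ser}) give $\nt_\TF\pm\mt_\TF+T\sqrt{w_\pm}/4\pi=\nt_0+O(\sqrt T|U_0|)$. In view of (\ref{dyn}), we only have to show that $d\,[K_\pm^{-1}]_\reg\to\Gamma_\pm$. We omit the index again and let $\cL=l-\Delta_\perp$, where $\Delta_\perp$ acts along the surface. We may assume $\delta'd^2\to\kappa>0$. For a point $x'$ whose scaled position tends to $y'$, we split
\[
K^{-1}(\cdot,x')=(K+\delta')^{-1}(\cdot,x')+\psi,\qquad \psi=\delta'K^{-1}(K+\delta')^{-1}(\cdot,x').
\]
Multiplied by $d$, the first term converges to $(\cL+\kappa)^{-1}(\cdot,y')$, together with its regular part. This follows from (\ref{rank}), the resolvent identity and the exponential bound on the kernel of $X$.

For the second term, (\ref{sq}) and (\ref{S}) show that $\|\psi\|_\infty$ and $\langle\psi,K\psi\rangle$ are $O(\delta^{1/2})$. By (\ref{lag}), the term proportional to $\chi$ in $L\psi$ vanishes in the scaled limit. Thus $d\,\psi$ converges locally uniformly, along a subsequence, to a bounded solution of
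\[
\cL\Psi=\varrho,\qquad \varrho=\kappa(\cL+\kappa)^{-1}(\cdot,y')\ge0 .
\]
By (\ref{sob}) with $\rho$ large, $\Psi$ is in $L^6$ on the half-space $z\le1$. Kato's inequality gives $(1-\Delta)|\Psi|\le\varrho+C|\Psi|{\bf 1}_{z\le1}$, and so $\Psi\in L^6(\mathbb R^3)$.

This property determines $\Psi$. Indeed, let $v\in L^6$ satisfy $v\ge0$ and $\cL v\le0$. Let $\beta$ be a cutoff equal to 1 for $|y|\le r$ and to 0 for $|y|\ge2r$, with $|\nabla\beta|\le2/r$. Then
\[
\int P^2|\nabla(\beta v/P)|^2\le\langle\beta v,\cL\beta v\rangle\le\int|\nabla\beta|^2v^2\le C\|v\|^2_{L^6(|y|\ge r)}\to0 .
\]
So $v$ is a multiple of $P$, and $v=0$ because $P\notin L^6$. Now let $\Psi_\tau=(\cL+\tau)^{-1}\varrho\ge0$ for $\tau>0$. The choice $v=[\Psi_\tau-\Psi]_+$ shows that $\Psi_\tau\le\Psi$. As $\tau\downarrow0$, $\Psi_\tau$ increases to a solution $\Psi_0\le\Psi$, and the choice $v=\Psi-\Psi_0$ gives $\Psi=\Psi_0$. Therefore $d\,[K^{-1}]_\reg$ tends to the finite number $\lim_{\tau\downarrow0}[(\cL+\tau)^{-1}]_\reg(y')$. A Fourier transform along the surface identifies this number with (\ref{Gam}), which proves (\ref{edge}).

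Two consequences follow. First, for a spherical trap and $T\ge T_1>T_*$, Eqs.(\ref{peak}) and (\ref{edge}) give the height of the peak as
\begin{equation}
\max\nt=\nt_0+\frac T{2d}\Big[\max_z(\Gamma_++\Gamma_-)+o(1)\Big].
\end{equation}
The cusp of the LDA is rounded over the distance $d$, with $d/R_c\propto(N_ca/a_0)^{-4/15}$. Second, $l_+-l_-=2P^2>0$ implies $\Gamma_+<\Gamma_-$ everywhere. The anomalous density is thus strictly negative, and of order $T\eps^{1/3}$, on the TF surface and just beyond it, where $\mt_\TF=0$. In particular, the power $\eps^{1/3}$ in the first bound of (\ref{main}) cannot be improved.

\section{Concluding Remarks}

We have shown that the gapless self-consistent HFB equations have a TF limit given by the closed expressions (\ref{out}) and (\ref{in}). The relative error on the shape of $\nt$ and $\mt$ is at most of order $\gamma+\eps^{1/3}$, at every point, in any harmonic trap, and whether or not $\mt$ acts back on the condensate.

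The position of the peaks is governed by the single ratio $k_BT/\mu_0$. The maximum of the non condensate density jumps from the center to the edge near $0.447$. The maximum of the anomalous density leaves the center only between about $1.14$ and $5.95$. At weak coupling, both densities cross the edge along the universal curves (\ref{edge}).

These are statements about the mean field equations, at fixed chemical potential, and not about the many-body Gibbs state. They do not cover the gapped variational equations or the limit $k_BT/\mu_0\to0$. We have not evaluated the constants in (\ref{main}), and we do not claim that the solution is unique. Lastly, when $\gamma\gtrsim\eps^{1/3}$ the bounds (\ref{main}) and (\ref{peak}) remain valid, but they do not resolve the shell $|V-1|\lesssim\gamma^2$. The gas is locally critical in that shell, and its physical description requires going beyond the mean field.

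\end{document}
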